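# Summable Szlenk index of $c_0$-sums via Fatou's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draga and Kochanek proved that a $c_0$-sum of Banach spaces with uniformly summable Szlenk index has summable Szlenk index. We give a one-page proof directly from the definition, with a better constant. The method also proves their formula for the Szlenk power type of a direct sum, once its hypothesis is corrected. A counterexample shows that a correction is needed.

## 1. Introduction

For a weak\*-compact subset $K$ of a dual Banach space and $\varepsilon>0$, let
$$\iota_\varepsilon K=\{x\in K:\operatorname{diam}(K\cap U)>\varepsilon\text{ for every weak}^*\text{ neighbourhood }U\text{ of }x\},$$
and put $\iota_0K=K$. A Banach space $Y$ has *$M$-summable Szlenk index*, where $M\ge0$, if
$$\iota_{\varepsilon_n}\cdots\iota_{\varepsilon_1}B_{Y^*}\neq\varnothing\quad\Longrightarrow\quad\varepsilon_1+\dots+\varepsilon_n\le M.$$

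**Theorem A.** *Let $(X_\gamma)_{\gamma\in\Gamma}$ be any family of Banach spaces with $M$-summable Szlenk index. Then $X=(\bigoplus_\gamma X_\gamma)_{c_0}$ has $(2M+2)$-summable Szlenk index.*

**Previous proofs.** For sequences of separable spaces, and without the explicit constant, this is the main theorem of Draga and Kochanek [DK1, Theorem 3.2]. Their proof combines a covering argument for finite sums, renorming theorems of Godefroy, Kalton and Lancien [GKL], and a gliding hump along a weak\*-null tree. They removed separability in [DK2].

The simplest earlier proof I know is Causey's [C1]. He observes that $\bigcup_\gamma B_{X_\gamma^*}$ has summable Szlenk index, and applies his theorem that summability passes to weak\*-closed absolutely convex hulls. This deduction takes a few lines, and the work lies in the convex hull theorem. That theorem needs a stabilization lemma for trees indexed by directed sets, and two inductive constructions that pass from weakly null trees in the predual to derived sets and back. His argument gives the constant $4M+8$. It covers operators too, and is extended in [C2] to other exponents and higher ordinals.

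**What is new.** We encode summability by an inequality between scalar functions that can be added over the coordinates. Theorem A then follows from Fatou's lemma for series. The whole proof is in Section 2 and cites no result on the Szlenk index. It uses no trees, stabilization, renorming, convex hulls or passage to the predual, and it needs no separate treatment of finite sums.

Sections 3 and 4 are not needed for Theorem A. They concern the other principal result of [DK1], the power type formula (Theorem 5.9). We show that this formula is false as stated there. We prove it when the asymptotic $\ell_p$ hypothesis is imposed on disjointly supported vectors, which is the form used in the original argument.

**Sources of the ideas.** The cost functional below is modelled on Pisier's martingale renorming functional [P]. Sequences of functions indexed by a number of steps also occur in the renormings of [GKL]. The use of Fatou's lemma resembles the proofs of the Scheffé and Brezis–Lieb lemmas.

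## 2. Proof of Theorem A

Three facts are immediate from the definition.

* **(a)** The set $\iota_\varepsilon K$ is weak\*-compact, increases with $K$, and decreases with $\varepsilon$. Also $\iota_{r\varepsilon}(rK)=r\,\iota_\varepsilon K$ for $r>0$.
* **(b)** Every $x\in\iota_\varepsilon K$ is the weak\* limit of a net $(x_\alpha)$ in $K$ with $\|x_\alpha-x\|\ge\varepsilon/2$.
* **(c)** If a net $(x_\alpha)$ in $K$ converges weak\* to $x$ and $\|x_\alpha-x\|\to\varepsilon\ge0$, then $x\in\iota_{\theta\varepsilon}K$ for all $0<\theta<1$.

**Lemma 1.** *If $Y$ has $M$-summable Szlenk index, there are functions $f_0,f_1,\dots$ on $Y^*$ such that*
$$\|y\|\le f_n(y)\le(M+1)\|y\|,\tag{1}$$
*and, for every bounded net $y_\alpha\to y$ weak\*,*
$$f_{n+1}(y)\le\liminf_\alpha\big(f_n(y_\alpha)-\|y_\alpha-y\|\big).\tag{2}$$

*Proof.* Call a tuple $(r,\varepsilon_1,\dots,\varepsilon_n)$, with $r>0$ and $\varepsilon_i\ge0$, *admissible for $y$* if $y\in\iota_{\varepsilon_n}\cdots\iota_{\varepsilon_1}(rB_{Y^*})$. Define its *cost* to be
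$$(M+1)r-(\varepsilon_1+\dots+\varepsilon_n),$$
and let $f_n(y)$ be the infimum of the costs of these tuples.

By scaling, an admissible tuple satisfies $\sum\varepsilon_i\le Mr$. Its cost is therefore at least $r$, and $r\ge\|y\|$. Taking all $\varepsilon_i=0$ and letting $r\downarrow\|y\|$ gives the other half of (1).

Let $\lambda$ exceed the right side of (2). Along a subnet, each $y_\alpha$ has an admissible tuple of cost less than $\lambda+\|y_\alpha-y\|$. By the preceding paragraph, these tuples are bounded in $\mathbb R^{n+1}$. Along a further subnet they converge to some $(r,\varepsilon_1,\dots,\varepsilon_n)$, and $\|y_\alpha-y\|$ converges to some $\varepsilon_{n+1}$. Thus
$$(M+1)r-(\varepsilon_1+\dots+\varepsilon_{n+1})\le\lambda.$$
Fix $R>r$ and $0<\theta<1$. By monotonicity, $y_\alpha$ eventually lies in $\iota_{\theta\varepsilon_n}\cdots\iota_{\theta\varepsilon_1}(RB_{Y^*})$. By (c), the tuple $(R,\theta\varepsilon_1,\dots,\theta\varepsilon_{n+1})$ is admissible for $y$. Letting $R\downarrow r$ and $\theta\uparrow1$ gives $f_{n+1}(y)\le\lambda$. ∎

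*Proof of Theorem A.* Take functions $f_n^\gamma$ for $X_\gamma$ from Lemma 1. On $X^*=(\bigoplus_\gamma X_\gamma^*)_{\ell_1}$ put
$$F_n(x)=\sum_\gamma f_n^\gamma(x(\gamma)),\qquad\text{so that}\quad0\le F_n(x)\le(M+1)\|x\|.$$
Let $x_\alpha\to x$ weak\* be a bounded net. Then
$$F_n(x_\alpha)-\|x_\alpha-x\|=\sum_\gamma\Big[f_n^\gamma(x_\alpha(\gamma))-\|x_\alpha(\gamma)-x(\gamma)\|\Big].$$
By (1) and the triangle inequality, the term indexed by $\gamma$ is at least $-\|x(\gamma)\|$. Use this bound outside a finite set $G\subset\Gamma$, and use (2) on $G$:
$$\liminf_\alpha\big(F_n(x_\alpha)-\|x_\alpha-x\|\big)\ge\sum_{\gamma\in G}f_{n+1}^\gamma(x(\gamma))-\sum_{\gamma\notin G}\|x(\gamma)\|.$$
As $G$ increases to $\Gamma$, the right side tends to $F_{n+1}(x)$. So $(F_n)$ also satisfies (2).

Now let $K_0=B_{X^*}$ and $K_i=\iota_{\varepsilon_i}K_{i-1}$, and suppose that $K_n\ne\varnothing$. By (b) and (2),
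$$\sup_{K_i}F_i\le\sup_{K_{i-1}}F_{i-1}-\varepsilon_i/2\qquad(1\le i\le n).$$
Hence $0\le\sup_{K_n}F_n\le M+1-\frac12\sum_i\varepsilon_i$. ∎

**Remark.** The proof also gives Causey's operator version. Suppose $\|A_\gamma\|\le1$ and each set $C_\gamma=A_\gamma^*B_{Y_\gamma^*}$ has $M$-summable Szlenk index, where $A_\gamma:X_\gamma\to Y_\gamma$. Define $f_n^\gamma$ using $rC_\gamma$ in place of the ball of radius $r$, with $\inf\varnothing=\infty$. The lower bound in (1) and inequality (2) are unchanged. For the diagonal operator $A:X\to Y$ between the $c_0$-sums, we have $F_0\le M+1$ on $K_0=A^*B_{Y^*}$. The constant is again $2M+2$.

## 3. The power type formula

Let $\operatorname{Sz}(Y,\varepsilon)$ be the least integer $n$ with $\iota_\varepsilon^nB_{Y^*}=\varnothing$, or $\infty$ if there is none. The *Szlenk power type* is
$$p(Y)=\inf\Big\{q\ge1:\sup_{0<\varepsilon<1}\varepsilon^q\operatorname{Sz}(Y,\varepsilon)<\infty\Big\}.$$
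Let $(X_k)$ be a sequence of nonzero Banach spaces for which
$$\mathfrak p=\inf\Big\{q\ge1:\sup_k\sup_{0<\varepsilon<1}\varepsilon^q\operatorname{Sz}(X_k,\varepsilon)<\infty\Big\}$$
is finite. Let $E$ have a normalized, shrinking, 1-unconditional basis, and put $X=(\bigoplus X_k)_E$ and $L=E^*$. We regard $L$ as a sequence space via the dual basis. Then $X^*=(\bigoplus X_k^*)_L$: the norm of $x\in X^*$ is the $L$-norm of $|x|=(\|x(k)\|)_k$.

For $1\le p<\infty$, consider the estimate
$$C^{-1}\Big(\sum_{j=1}^m\|u_j\|^p\Big)^{1/p}\le\Big\|\sum_{j=1}^mu_j\Big\|\le C\Big(\sum_{j=1}^m\|u_j\|^p\Big)^{1/p},\tag{3}$$
with $C$ independent of $m$.

* In [DK1], $L$ is called *asymptotic $\ell_p$* if (3) holds for *successive* blocks supported in $[m,\infty)$.
* Following [DFKO], $L$ is *strongly asymptotic $\ell_p$* if (3) holds for *disjointly supported* vectors supported in $[\nu(m),\infty)$, for some function $\nu$.

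Theorem 5.9 of [DK1] asserts that $p(X)=\max\{p,\mathfrak p\}$ when $L$ is asymptotic $\ell_p$. However, Step 3 in the proof of Proposition 5.4 there applies an estimate for successive blocks to vectors that are only disjointly supported. Section 4 shows that the assertion can fail.

Recall that $L$ has a *lower $q$-estimate* if $\sum\|u_j\|^q\le D\|\sum u_j\|^q$ for some $D$ and all finite disjoint families. Let $\sigma\in[1,\infty]$ be the infimum of such $q$.

**Theorem B.** *We always have $p(X)\le\max\{\sigma,\mathfrak p\}$. Moreover:*

1. *If every $X_k$ is infinite-dimensional, then $p(X)=\max\{\sigma,\mathfrak p\}$.*
2. *If $L$ is strongly asymptotic $\ell_p$, then $p(X)=\max\{p,\mathfrak p\}$.*

Part 2 covers $L=\ell_p$ and Tsirelson's space $L=T$, which is strongly asymptotic $\ell_1$ [CS, Chapter V]. So Corollaries 5.10 and 5.11 of [DK1] remain valid. Lattice estimates are also used to study direct sums in [C3].

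We use the following fact, obtained by grouping numbers dyadically.

**Counting fact.** If $q<q'$ and numbers $c_i\in[0,2]$ satisfy $\#\{i:c_i>\varepsilon\}\le D\varepsilon^{-q}$ for $0<\varepsilon<1$, then $\sum c_i^{q'}$ is bounded in terms of $D,q,q'$ alone.

We also need a form of Maurey's concavity theorem (compare [LT, Vol. II, §1.f]), for which we include a proof. Operations on sequences are coordinatewise, and $Au$ means $\mathbf 1_Au$.

**Lemma 2.** *Suppose $L$ has a lower $t$-estimate and $1\le s<t$. Then $L$ has an equivalent lattice norm $\rho$ such that*
$$\rho\big((u^s+v^s)^{1/s}\big)^t\ge\rho(u)^t+\|v\|^t\qquad(u,v\ge0).\tag{4}$$

*Proof.* Put $\rho(u)=\sup(\sum_i\|a_iu\|^t)^{1/t}$, over all finite families of nonnegative sequences with $\sum_ia_i^s=1$. Clearly $\rho\ge\|\cdot\|$, and $\rho$ is a lattice norm if it is finite. For (4), let $w=(u^s+v^s)^{1/s}$ and write $u=aw$, $v=bw$ with $a^s+b^s=1$. Then test $\rho(w)$ on the families $(a_1a,\dots,a_na,b)$.

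For the upper bound, fix a family $(a_i)$. By truncation, we may assume $u$ is finitely supported. Take independent standard exponential random variables $\tau_i$, and define disjoint random sets
$$A_i=\{k:\tau_i/a_i(k)^s<\tau_j/a_j(k)^s\text{ for all }j\ne i\},$$
where $\tau/0=\infty$. If $a_i(k)>0$, then $\mathbb P(k\in A_i\mid\tau_i=\tau)=\exp(\tau-\tau/a_i(k)^s)$. Hence
$$\mathbb E\big[\tau_i^{1/s-1}\mathbf 1_{A_i}(k)\big]=\int_0^\infty\tau^{1/s-1}e^{-\tau/a_i(k)^s}\,d\tau=\Gamma(1/s)\,a_i(k).$$
If $a_i(k)=0$, the expectation is zero. Thus $\Gamma(1/s)\,a_iu=\mathbb E[\tau_i^{1/s-1}A_iu]$.

Since $s<t$, the variable $\tau_i^{1/s-1}$ has a finite moment of order $t/(t-1)$. Hölder's inequality gives $\|a_iu\|^t\le c_{s,t}\,\mathbb E\|A_iu\|^t$. Summing over $i$ and using the lower $t$-estimate yields $\rho(u)^t\le c_{s,t}D\|u\|^t$. ∎

### The upper bound in Theorem B

Assume $\sigma<\infty$, and fix $t>\max\{\sigma,\mathfrak p\}$ and $\mathfrak p<s<t$. If $\iota_{\varepsilon_n}\cdots\iota_{\varepsilon_1}B_{X_k^*}\ne\varnothing$, then all $\varepsilon_i\le2$, and monotonicity gives $\#\{i:\varepsilon_i>\varepsilon\}<\operatorname{Sz}(X_k,\varepsilon)$. By the counting fact, $\sum\varepsilon_i^s\le M$ with $M$ independent of $k$.

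Repeat the proof of Lemma 1 with the cost $(M+1)r^s-\sum\varepsilon_i^s$. Scaling now gives $\sum\varepsilon_i^s\le Mr^s$, so the cost is at least $r^s$, and the subnet argument is unchanged. We obtain functions $f_n^k$ on $X_k^*$ with
$$\|y\|^s\le f_n^k(y)\le(M+1)\|y\|^s,\qquad f_{n+1}^k(y)\le\liminf_\alpha\big(f_n^k(y_\alpha)-\|y_\alpha-y\|^s\big).\tag{5}$$
With $\rho$ from Lemma 2, define on $X^*$
$$h_n(x)=\big(f_n^k(x(k))^{1/s}\big)_k,\qquad F_n(x)=\rho(h_n(x))^t.$$
Then $|x|\le h_n(x)\le(M+1)|x|$.

For a bounded net $x_\alpha\to x$ weak\*, put
$$g_\alpha=\big(h_{n+1}(x)^s+|x_\alpha-x|^s\big)^{1/s},\qquad d_\alpha=\big(g_\alpha-h_n(x_\alpha)\big)^+.$$
By (5), $d_\alpha\to0$ coordinatewise. Also $g_\alpha\le h_{n+1}(x)+|x|+|x_\alpha|$, so $0\le d_\alpha\le(M+2)|x|$. The tails of $|x|$ tend to zero in $L$, and therefore $\rho(d_\alpha)\to0$. By (4) and the boundedness of the net,
$$F_{n+1}(x)+\|x_\alpha-x\|^t\le\rho(g_\alpha)^t\le F_n(x_\alpha)+o(1).$$
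As at the end of Section 2, $\iota_\varepsilon^nB_{X^*}\ne\varnothing$ now implies $n(\varepsilon/2)^t\le\sup_{B_{X^*}}F_0<\infty$. Hence $p(X)\le t$.

### The equalities in Theorem B

Each $B_{X_k^*}$ embeds isometrically and weak\*-homeomorphically in $B_{X^*}$. So $\operatorname{Sz}(X_k,\varepsilon)\le\operatorname{Sz}(X,\varepsilon)$, and $\mathfrak p\le p(X)$.

**Observation.** Suppose each of $S_1,\dots,S_m\subset X^*$ consists of vectors of norm greater than $\varepsilon$ and has $0$ in its weak\* closure. If $S_1+\dots+S_m\subset B_{X^*}$, then $\operatorname{Sz}(X,\varepsilon)>m$.

Indeed, derived sets are weak\*-closed, so induction on $j$ gives $S_1+\dots+S_{m-j}\subset\iota_\varepsilon^jB_{X^*}$. For $j=m$ this says $0\in\iota_\varepsilon^mB_{X^*}$.

*Part 1.* Let $u_1,\dots,u_m\ge0$ be disjoint and finitely supported, with $\|\sum u_j\|\le1$. The set $S_j=\{x:|x|=u_j\}$ is a finite product of spheres in infinite-dimensional dual spaces, so $0$ lies in its weak\* closure. Applying the observation to those $j$ with $\|u_j\|>\varepsilon$ gives
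$$\#\{j:\|u_j\|>\varepsilon\}<\operatorname{Sz}(X,\varepsilon).\tag{6}$$
By the counting fact, $L$ has a lower $q$-estimate for every $q>p(X)$. Thus $\sigma\le p(X)$.

*Part 2.* It suffices to prove $\sigma\le p\le p(X)$.

Given $q>p$, fix $m\ge2$ with $C^{-1}m^{1/p}\ge m^{1/q}$. By (3) and induction on $l$, a sum of $m^l$ disjoint vectors of norm at least $\varepsilon$, supported in $[\nu(m),\infty)$, has norm at least $m^{l/q}\varepsilon$. In any disjoint family, at most $\nu(m)$ vectors have support meeting $[1,\nu(m))$. So if the sum of the family has norm at most one, at most $\nu(m)+m\varepsilon^{-q}$ of its members have norm greater than $\varepsilon$. The counting fact gives $\sigma\le q$. Hence $\sigma\le p$.

Finally, choose norm-one vectors $z_k\in X_k^*\subset X^*$. They form a weak\*-null sequence. For any $m$, apply (3) and the observation to
$$S_j=\{C^{-1}m^{-1/p}z_k:k\ge\nu(m),\ k\equiv j\pmod m\},\qquad1\le j\le m.$$
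This gives $\operatorname{Sz}(X,\varepsilon)>m$ whenever $\varepsilon<C^{-1}m^{-1/p}$, so $p(X)\ge p$. ∎

## 4. Successive blocks are not enough

**Proposition C.** *There is a space $E$ with a normalized, shrinking, 1-unconditional basis such that $E^*$ is asymptotic $\ell_1$ with respect to the dual basis, but $X=(\bigoplus_kc_0)_E$ satisfies $\iota_{1/4}^mB_{X^*}\ne\varnothing$ for every $m$.*

For this space, the formula as stated in [DK1] would give $p(X)=1$.

The obstruction is that an asymptotic $\ell_1$ space can contain the spaces $\ell_\infty^m$ uniformly on disjoint vectors. This phenomenon is due to Argyros, Deliyanni, Kutzarova and Manoussakis [ADKM]. We give a direct construction.

*Proof.* Given a lattice norm $N$ on $c_{00}$ with $\|\cdot\|_\infty\le N\le\|\cdot\|_1$, define
$$N_0=N,\qquad N_{l+1}(u)=\max\Big\{N_l(u),\ \tfrac12\sup\sum_{i=1}^nN_l(I_iu)\Big\},\qquad\widehat N=\sup_lN_l.$$
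The inner supremum is over all $n$ and all finite intervals $I_1<\dots<I_n$ in $[n,\infty)$. Then $N\le\widehat N\le\|\cdot\|_1$, and $\widehat N(u)\ge\frac12\sum_i\widehat N(I_iu)$ for all such intervals. So for $\widehat N$ the unit vectors are normalized, 1-unconditional and asymptotic $\ell_1$ with constant $2$. The choice $N=\|\cdot\|_\infty$ gives the norm of Tsirelson's space $T$, which contains no copy of $\ell_1$ [FJ].

In particular, for any $m$ and $i_0$, the ratio $\|u\|_T/\|u\|_1$ has infimum zero on the span of the vectors $\mathbf 1_{(im,(i+1)m]}$, $i\ge i_0$. We can therefore choose disjointly supported $w_1,w_2,\dots\ge0$ in $c_{00}$ such that $w_m$ is constant on each interval $(im,(i+1)m]$ and
$$\|w_m\|_1=m,\qquad\|w_m\|_T\le1.$$
For $1\le j\le m$, let $A_{m,j}=\{k\in\operatorname{supp}w_m:k\equiv j\pmod m\}$. Take
$$N(u)=\max\Big\{\|u\|_\infty,\ \sup_{m,j}\|A_{m,j}u\|_1\Big\}.$$
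Then $\widehat N(A_{m,j}w_m)=1$. We claim that for every interval $I$ and every $l$,
$$N_l(Iw_m)\le\tfrac1m\|Iw_m\|_1+2\|Iw_m\|_T.\tag{7}$$

For $l=0$, the sets $A_{m',j}$ with $m'\ne m$ contribute nothing. The set $A_{m,j}$ carries exactly $1/m$ of the mass of $w_m$ on each interval $(im,(i+1)m]$ contained in $I$. At most two other such intervals meet $I$, and each contributes at most $\|Iw_m\|_\infty\le\|Iw_m\|_T$. This proves (7) for $l=0$.

For the inductive step, apply (7) to the intervals $I_i\cap I$:
$$\tfrac12\sum_iN_l(I_iIw_m)\le\tfrac1{2m}\|Iw_m\|_1+\sum_i\|I_iIw_m\|_T\le\tfrac1m\|Iw_m\|_1+2\|Iw_m\|_T.$$
This proves the claim, and hence $\widehat N(w_m)\le3$.

Let $L$ be the completion of $(c_{00},\widehat N)$. Its basis is boundedly complete. Indeed, a non-Cauchy basis expansion contains, for some $\delta>0$ and every $n$, $n$ successive blocks beyond $n$ of norm at least $\delta$. It therefore has partial sums of norm at least $n\delta/2$.

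A space with a monotone boundedly complete basis is isometrically the dual of the closed span of its coordinate functionals [LT, Vol. I, §1.b]. Let $E$ be this span for $L$. Its natural basis is normalized, 1-unconditional and shrinking, and the dual basis is the unit vector basis of $L$.

Now take $X_k=c_0$ for all $k$. The $m$ disjoint vectors $u_j=\frac13A_{m,j}w_m$ have norm $\frac13$, and their sum has norm at most one. By (6), $\operatorname{Sz}(X,\frac14)>m$ for every $m$. ∎
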